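# A short proof of the efficiency of the de-sparsified Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janková and van de Geer showed that, in sparse Gaussian linear regression, the de-sparsified Lasso is strongly asymptotically unbiased and that its variance attains an asymptotic Cramér–Rao bound. We give a short, self-contained proof. The lower bound is one application of the Cauchy–Schwarz inequality. The upper bound rests on one expansion whose remainder is small in every moment. The argument discards a single exceptional event, and the only results it imports are two textbook concentration inequalities. It also covers fixed design and Gaussian graphical models, and gives explicit constants for the tuning parameters.

## 1. Introduction

Consider a linear model $Y=X\beta+\epsilon$ with $n$ observations and $p$ covariates, where $p$ may far exceed $n$ and $\beta$ is sparse. The Lasso estimates $\beta$ well, but its shrinkage obstructs inference on a functional $\xi^T\beta$. Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014) added a one-step correction and obtained asymptotically normal estimators.

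Janková and van de Geer (2018), henceforth JvdG, asked whether the corrected estimator has the least possible variance. Their main theorem (Theorem 3 in the arXiv numbering, which we follow) says that it does. For Gaussian design with precision matrix $\Theta_0$ and sparsity $o(\sqrt n/\log p)$, its variance is $(\xi^T\Theta_0\xi+o(1))/n$. No strongly asymptotically unbiased estimator does better, provided the least favourable direction stays in the model.

This concerns the actual bias and variance, so it does not follow from asymptotic normality. Rare events matter, especially those on which the estimated residual variance in the denominator of the correction is small. Much of the original proof goes into turning high-probability bounds into moment bounds. We show that most of that work can be avoided.

## 2. Our contributions

We reprove the main theorem of JvdG as Theorem 3 below. There are three simplifications.

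1. **The likelihood ratio is not expanded.** Its second moment is explicit, and this alone gives the lower bound.
2. **The Lasso is analysed once, in all moments.** The noise enters through its distance to a polytope. The only exceptional event concerns the Gram matrix, and its probability decays faster than every power of $n$. Later remainders are then multiplied like ordinary $\mathcal O$-terms. No maximum over the $p$ nodewise regressions is needed.
3. **The denominator is controlled by an identity.** A crude bound on $1/\hat\tau_j^2$ improves itself through
$$\frac{t^2}{x}=2t-x+\frac{(x-t)^2}{x}.$$
This replaces the lower-tail analysis of $\hat\tau_j^2$.

We need no lower bound on the growth of $p$ and no upper bound on the largest eigenvalue of the design covariance. Two hypotheses are stated in the form in which the original proof uses them. Section 8.5 shows that their looser printed wording cannot be taken literally.

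The same lemmas give Theorems 2, 5, 7 and 8 of JvdG. We do not treat their Le Cam-type results or the sub-Gaussian versions of their auxiliary results. The main theorem needs neither.

## 3. Relation to prior work

The framework and the efficiency theorems are due to JvdG, as is the use of the Lasso objective for a crude bound on an exceptional event. The decomposition of the estimator and the nodewise optimality identities come from van de Geer et al. (2014). The comparison of Gram matrices in supremum norm is standard; see Bühlmann and van de Geer (2011).

The lower bound uses the inequality of Hammersley (1950) and Chapman and Robbins (1951). Jung et al. (2010) applied it to sparse models, and Derumigny and Schmidt-Hieber (2023) used such inequalities for biased estimators.

Bellec and Tsybakov (2016) and Bellec, Lecué and Tsybakov (2017) showed that Gaussian concentration bounds all moments of the Lasso error with one tuning parameter. Lemma 2 is a variant of their fixed design argument, and we prove it in full. Our additions are the passage to random design through one event, the treatment of $1/\hat\tau_j^2$, and the resulting short proof.

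The case of a non-sparse precision matrix is studied by van de Geer (2019). We know of no other proof of the variance statement of JvdG.

## 4. Organization of the paper

Sections 5 and 6 fix the notation and give two criteria for efficiency. Section 7 treats the Lasso, Section 8 the linear model and Section 9 graphical models. Section 10 concludes. All proofs are in the supplement that follows. The proof of the main theorem consists of its Sections A–D.

## 5. Notation

Everything may depend on $n$, except quantities called constants. Throughout,
$$p\ge2,\qquad r:=\sqrt{\log p/n},\qquad \hat\Sigma:=X^TX/n .$$
The sparsity level $d$ satisfies $1\le d\le p$; a larger level can be lowered to $p$ without changing the model. Note that $d=o(\sqrt n/\log p)$ implies $dr=o(1)$.

We put $\|x\|_n^2=\|x\|_2^2/n$. The vector $v_S$ agrees with $v$ on $S$ and is zero elsewhere. For a matrix $A$, we write $A_j$ for its $j$-th column, $A_{-j}$ for the remaining columns, and $\|A\|_\infty$ for its largest absolute entry.

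We write $U=\mathcal O_L(a_n)$ if, for every fixed $k\ge1$,
$$(\mathbb E|U|^k)^{1/k}\le C_ka_n\quad\text{for all } n\ge n_k .$$
Here $C_k$ and $n_k$ depend neither on a coordinate index $j$ nor on the position of the true parameter in the set under consideration. By the Minkowski and Cauchy–Schwarz inequalities, these symbols can be added and multiplied without any independence assumption. Likewise, $U_j=\mathcal O_L(a_n)$ for all $j$ implies $\sum_j\xi_jU_j=\mathcal O_L(\|\xi\|_1a_n)$.

## 6. Asymptotic unbiasedness

Given $\mathcal B\subset\mathbb R^p$ and constants $C,c>0$, let
$$\mathcal B(d)=\{\beta\in\mathcal B:\|\beta\|_0\le d,\ \|\beta\|_2\le C\},\qquad B(\beta_0,t)=\{\beta\in\mathcal B(d):\|\beta-\beta_0\|_2\le t\}.$$

**Definition 1** (JvdG). Let $m_n/n\to\infty$. An estimator $T$ of $g(\beta)$ is *strongly asymptotically unbiased* at $\beta_0$ with rate $m_n$ if $\operatorname{var}_{\beta_0}(T)=\mathcal O(1/n)$ and
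$$\sqrt{m_n}\,(\mathbb E_\beta T-g(\beta))\to0$$
for every sequence $\beta\in B(\beta_0,c/\sqrt{m_n})$.

We call a direction $h$ *admissible* for the rate $m_n$ if $\beta_0+h/\sqrt{m_n}\in B(\beta_0,c/\sqrt{m_n})$. The next lemma does not depend on the form of the model.

**Lemma 1.**

(i) *Let $T$ be strongly asymptotically unbiased at $\beta_0$ with rate $m_n$, and let $h$ be admissible. Put $\beta'=\beta_0+h/\sqrt{m_n}$ and $Q=dP_{\beta'}/dP_{\beta_0}$. If*
$$\log\mathbb E_{\beta_0}Q^2\le(1+o(1))\,n/m_n, \tag{1}$$
*then $n\operatorname{var}_{\beta_0}(T)\ge m_n(g(\beta')-g(\beta_0))^2-o(1)$.*

(ii) *Let $0<\omega_n\to0$. Suppose that under $P_\beta$, uniformly in $\beta\in B(\beta_0,c/\sqrt n)$,*
$$T-g(\beta)=\ell_\beta+\mathcal O_L(\omega_n/\sqrt n),\qquad \mathbb E_\beta\ell_\beta=0,$$
*and that $V:=n\operatorname{var}_{\beta_0}(\ell_{\beta_0})=\mathcal O(1)$. Then $T$ is strongly asymptotically unbiased at $\beta_0$ with rate $n/\omega_n$, and $n\operatorname{var}_{\beta_0}(T)=V+\mathcal O(\omega_n)$.*

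## 7. Strong oracle inequalities for the Lasso

In this section $X$ has at most $p$ columns and $Y=X\beta+\sigma Z$, where $\sigma>0$ and $Z\sim\mathcal N(0,I_n)$ is independent of $X$. The Lasso $\hat\beta$ is any measurable minimizer of
$$u\mapsto\|Y-Xu\|_n^2+2\lambda\|u\|_1 .$$
Its optimality conditions are
$$\|X^T(Y-X\hat\beta)/n\|_\infty\le\lambda,\qquad \hat\beta^TX^T(Y-X\hat\beta)/n=\lambda\|\hat\beta\|_1. \tag{2}$$

**Lemma 2.** *Let $X$ be deterministic with $\max_l\|X_l\|_n\le M$. Suppose that an index set $S$ and numbers $a,b\ge0$ satisfy*
$$\|v_S\|_1\le a\|Xv\|_n+b\|v\|_1\quad\text{for all }v. \tag{3}$$
*Then there is a random variable $\rho\ge0$ with $\mathbb Ee^{\rho^2/4}\le4$ such that*
$$\big((1-2b)\lambda-\sqrt2\,\sigma Mr\big)\|\hat\beta-\beta\|_1\le\Big(a\lambda+\frac{\sigma\rho}{2\sqrt n}\Big)^2+2\lambda\|\beta_{S^c}\|_1 .$$

For random design we use the following condition.

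**(B2)** The rows of $X$ are independent $\mathcal N(0,\Sigma_0)$ vectors, independent of the noise. For constants $\kappa,K>0$, we have $\Lambda_{\min}(\Sigma_0)\ge\kappa$ and $\|\Sigma_0\|_\infty\le K$.

**Theorem 1.** *Assume (B2), $\sigma=\mathcal O(1)$, $\|\beta\|_0\le d$, $\|\beta\|_2=\mathcal O(1)$ and $dr=o(1)$. Let $\lambda\asymp r$ and $\lambda\ge\alpha\sigma\sqrt{2K}\,r$ for a constant $\alpha>1$. Then*
$$\|\hat\beta-\beta\|_1=\mathcal O_L(dr).$$

## 8. The de-sparsified Lasso

### 8.1. Methodology

From now on $X$ has $p$ columns. The regression model is as follows.

**(B1)** $Y=X\beta+\epsilon$ with $\epsilon\sim\mathcal N(0,I_n)$.

Under (B2), put $\Theta_0=\Sigma_0^{-1}$, with columns $\Theta_j^0$. Let $\hat\gamma_j$ be the Lasso of $X_j$ on $X_{-j}$ with tuning parameter $\lambda_j$, and set
$$\hat\eta_j=X_j-X_{-j}\hat\gamma_j,\qquad \hat\tau_j^2=\|\hat\eta_j\|_n^2+\lambda_j\|\hat\gamma_j\|_1 .$$
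The vector $\hat\Theta_j$ has $1/\hat\tau_j^2$ in position $j$ and $-\hat\gamma_j/\hat\tau_j^2$ in the other positions. The de-sparsified Lasso is
$$\hat b_j=\hat\beta_j+\hat\Theta_j^TX^T(Y-X\hat\beta)/n,\qquad \hat b_\xi=\sum_j\xi_j\hat b_j .$$
The tuning parameters are of order $r$, with large enough constants.

**(T)** $\lambda\asymp\lambda_j\asymp r$ uniformly in $j$. For a constant $\alpha>1$, we have $\lambda\ge\alpha\sqrt{2K}\,r$ and $\lambda_j\ge\alpha\sqrt2\,Kr$.

### 8.2. Strong asymptotic unbiasedness

By Lemma 1(ii), bias and variance both follow from a linear expansion. The next lemma controls its remainder.

**Lemma 3.** *Assume (B2), $\|\Theta_j^0\|_0\le d$ and $dr=o(1)$, and let $\lambda_j$ be as in (T). Then*
$$\|\hat\Sigma\hat\Theta_j-e_j\|_\infty=\mathcal O_L(r),\qquad \|\hat\Theta_j-\Theta_j^0\|_1=\mathcal O_L(dr).$$

### 8.3. Main results for random design

**Theorem 2.** *Assume (B1) and (B2). Let $T$ be strongly asymptotically unbiased for $g(\beta)$ at $\beta_0\in\mathcal B(d)$ with rate $m_n$. Let $h$ be admissible with $h^T\Sigma_0h=1$, and suppose that*
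$$\sqrt{m_n}\big(g(\beta_0+h/\sqrt{m_n})-g(\beta_0)\big)=h^T\dot g(\beta_0)+o(1)$$
*for some vector $\dot g(\beta_0)$. Then $n\operatorname{var}_{\beta_0}(T)\ge[h^T\dot g(\beta_0)]^2-o(1)$.*

**Theorem 3** (main theorem). *Assume (B1), (B2) and (T). Let $\beta_0\in\mathcal B(d)$ with $d=o(\sqrt n/\log p)$, let $\max_j\|\Theta_j^0\|_0\le d$, and let $\xi\neq0$ satisfy $\|\xi\|_1=\mathcal O(1)$.*

(i) *The estimator $\hat b_\xi$ is strongly asymptotically unbiased for $\xi^T\beta$ at $\beta_0$, and*
$$\operatorname{var}_{\beta_0}(\hat b_\xi)=\frac{\xi^T\Theta_0\xi+o(1)}n .$$

(ii) *Let $T$ be any strongly asymptotically unbiased estimator of $\xi^T\beta$ at $\beta_0$. If $h=\Theta_0\xi/(\xi^T\Theta_0\xi)^{1/2}$ is admissible for its rate, then*
$$\operatorname{var}_{\beta_0}(T)\ge\frac{\xi^T\Theta_0\xi-o(1)}n .$$

### 8.4. Main results for fixed design

Let $S$ be the support of $\beta_0$. The compatibility condition asks for a constant $\phi>0$ such that $\phi\|v_S\|_1^2\le|S|\,\|Xv\|_n^2$ whenever $\|v_{S^c}\|_1\le3\|v_S\|_1$.

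**Theorem 4.** *Assume (B1), with a deterministic $X$ that satisfies the compatibility condition and $\|\hat\Sigma\|_\infty\le K$. Let $\beta_0\in\mathcal B(d)$ with $d=o(\sqrt n/\log p)$. Let $\lambda\asymp\lambda_j\asymp r$ with $\lambda\ge3\sqrt{2K}\,r$. Suppose that $\|\hat\Theta_j\|_2=\mathcal O(1)$ and $\|\hat\Theta_j\|_0\le2d$.*

*Then $\hat b_j$ is strongly asymptotically unbiased for $\beta_j$ at $\beta_0$, and $n\operatorname{var}_{\beta_0}(\hat b_j)=\hat\Theta_{jj}+o(1)$. Any strongly asymptotically unbiased $T$ for whose rate $h=\hat\Theta_j/\hat\Theta_{jj}^{1/2}$ is admissible satisfies $n\operatorname{var}_{\beta_0}(T)\ge\hat\Theta_{jj}-o(1)$.*

The condition $\|\hat\Theta_j\|_0\le2d$ is automatic if $\beta_0+th\in\mathcal B(d)$ for some $t\ne0$, as JvdG assume.

### 8.5. Discussion of the conditions

*Tuning.* The main theorem of JvdG says only $\lambda\asymp\lambda_j\asymp r$. Their Theorem 1 and their nodewise lemmas require the constants to be sufficiently large, and (T) makes this explicit. Some such requirement is necessary. Section G shows that Theorem 3(i) can fail for any constant $\alpha<1$ in the bound on $\lambda$. We make no sharpness claim for $\lambda_j$.

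*Admissibility.* JvdG assume admissibility at the scale $m_n$ in their Theorem 2. In their Theorem 3 they write $\beta_0+h/\sqrt n\in B(\beta_0,c/\sqrt n)$ and pass to the scale $m_n$ in the proof. For convex $\mathcal B$, this step is valid unless adding $h/\sqrt n$ exactly cancels a non-zero entry of $\beta_0$. Indeed, without cancellation the whole segment is supported within the support of its endpoint, and the norm constraints are convex. The same remark applies to Theorems 4 and 5.

With cancellation, the printed statement can fail. Take $\mathcal B=\mathbb R^p$, $p=n$, $d=c=2$ and $\xi=e_1$. Let $\Theta_0$ be the identity except for $\Theta^0_{12}=\Theta^0_{21}=1/2$, and let
$$\beta_0=\big(0,\,-1/(2\sqrt n),\,C/2,\,0,\dots,0\big)^T .$$
Then $h=(1,1/2,0,\dots,0)^T$ and, for large $n$, $\beta_0+h/\sqrt n\in B(\beta_0,c/\sqrt n)$. Yet eventually every point of $B(\beta_0,c/\sqrt{m_n})$ has support $\{2,3\}$. So $T=0$ is strongly asymptotically unbiased for $\beta_1$ and has variance zero.

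## 9. Gaussian graphical models

### 9.1. Methodology

Let the rows of $X$ be independent $\mathcal N(0,\Theta^{-1})$ vectors. The parameter ranges over a set $\mathcal G$ of symmetric matrices with eigenvalues in $[1/K,1/\kappa]$ and $\|\Theta_l\|_0\le d_l$ for all $l$. Thus (B2) holds throughout $\mathcal G$. In Section 6, neighbourhoods are now taken in $\mathcal G$ with the Frobenius norm. The de-sparsified nodewise Lasso of Janková and van de Geer (2017) is
$$\hat T_{ij}=\hat\Theta_{ij}+\hat\Theta_{ji}-\hat\Theta_i^T\hat\Sigma\hat\Theta_j .$$

### 9.2. Main results

**Theorem 5.** *Let $\Theta_0\in\mathcal G$.*

(i) *For non-zero $\xi_1,\xi_2\in\mathbb R^p$, put*
$$V=\xi_1^T\Theta_0\xi_1\;\xi_2^T\Theta_0\xi_2+(\xi_1^T\Theta_0\xi_2)^2,\qquad H=\Theta_0(\xi_1\xi_2^T+\xi_2\xi_1^T)\Theta_0/\sqrt V .$$
*If $T$ is strongly asymptotically unbiased for $\xi_1^T\Theta\xi_2$ at $\Theta_0$ and $H$ is admissible for its rate, then $n\operatorname{var}_{\Theta_0}(T)\ge V-o(1)$.*

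(ii) *Let $\max(d_i,d_j)=o(\sqrt n/\log p)$, and let $\lambda_i,\lambda_j$ be as in (T). Then $\hat T_{ij}$ is strongly asymptotically unbiased for $\Theta_{ij}$ at $\Theta_0$, and*
$$n\operatorname{var}_{\Theta_0}(\hat T_{ij})=\Theta^0_{ii}\Theta^0_{jj}+(\Theta^0_{ij})^2+o(1).$$
*This is the bound in (i) for $\xi_1=e_i$ and $\xi_2=e_j$.*

## 10. Conclusions

In all three models, efficiency reduces to the second moment of a likelihood ratio and a linear expansion with remainder $\mathcal O_L(d\log p/n)$. The sparsity condition $d=o(\sqrt n/\log p)$ is what makes this remainder negligible against $1/\sqrt n$.

---

# Supplement: proofs

## A. Concentration inequalities

**Gaussian concentration** (Maurey, 1991; Ball, 1997, Theorem 8.1). For $Z\sim\mathcal N(0,I_n)$ and a Borel set $A$ of positive measure,
$$\mathbb E\exp\big(\operatorname{dist}(Z,A)^2/4\big)\le1/P(Z\in A). \tag{4}$$

**Bernstein's inequality** (Vershynin, 2018, Lemma 2.7.7 and Corollary 2.8.3). Let $(U_i,U_i')$ be i.i.d. centred Gaussian pairs whose variances are bounded by a constant. Then, for a constant $c_0>0$ and all $t>0$,
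$$P\Big(\Big|\frac1n\sum_{i=1}^nU_iU_i'-\mathbb EU_1U_1'\Big|>t\Big)\le2e^{-c_0n\min(t,t^2)}.$$

If $W$ is the maximum of at most $p^2$ such deviations and $r\le1$, then
$$P(W>t)\le2p^2e^{-c_0n\min(t,t^2)}\qquad\text{and}\qquad W=\mathcal O_L(r). \tag{5}$$
The first claim is a union bound. It gives $P(W>ur)\le2p^{2-c_0u}$ for $u\ge1$, and integrating gives the second.

## B. Proofs for Section 6

*Proof of Lemma 1.* (i) Since $\mathbb E_{\beta_0}Q=1$, we have $\mathbb E_{\beta'}T-\mathbb E_{\beta_0}T=\operatorname{cov}_{\beta_0}(T,Q)$. Since $n/m_n\to0$, condition (1) gives $\operatorname{var}_{\beta_0}(Q)\le(1+o(1))n/m_n$. Unbiasedness at the two points and the Cauchy–Schwarz inequality yield
$$\sqrt{m_n}\,|g(\beta')-g(\beta_0)|\le(1+o(1))\sqrt{n\operatorname{var}_{\beta_0}(T)}+o(1).$$
The right side is bounded, so squaring proves the claim.

(ii) The bias is $\mathcal O(\omega_n/\sqrt n)$, and multiplying it by $\sqrt{n/\omega_n}$ gives $\mathcal O(\sqrt{\omega_n})$. By the triangle inequality in $L^2$, the standard deviation of $\sqrt n\,T$ is $\sqrt V+\mathcal O(\omega_n)$. ∎

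## C. Proofs for Section 7

Write $\delta=\hat\beta-\beta$.

*Proof of Lemma 2.* Let $A=\{z:\|X^Tz/n\|_\infty\le\sqrt2Mr\}$ and $\rho=\operatorname{dist}(Z,A)$. Each coordinate of $X^TZ/n$ is centred normal with variance at most $M^2/n$. The tail bound $P(|\mathcal N(0,1)|>x)\le\sqrt{2/\pi}\,e^{-x^2/2}/x$ at $x=\sqrt{2\log p}$, with a union bound, gives
$$P(Z\notin A)\le(\pi\log p)^{-1/2}<3/4 .$$
So $\mathbb Ee^{\rho^2/4}\le4$ by (4).

Put $y=\|X\delta\|_n$. Writing $Z$ as a point of $A$ plus a vector of length $\rho$ gives
$$Z^TX\delta/n\le\sqrt2Mr\|\delta\|_1+\rho y/\sqrt n .$$
By (2) and the triangle inequality,
$$y^2-\sigma Z^TX\delta/n\le\lambda(\|\beta\|_1-\|\hat\beta\|_1)\le\lambda\big(2\|\delta_S\|_1-\|\delta\|_1+2\|\beta_{S^c}\|_1\big).$$
Combining these two displays with (3), we get
$$\big((1-2b)\lambda-\sqrt2\sigma Mr\big)\|\delta\|_1\le\big(2a\lambda+\sigma\rho/\sqrt n\big)y-y^2+2\lambda\|\beta_{S^c}\|_1 .$$
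Maximize the right side over $y$. ∎

*Proof of Theorem 1.* Let $S$ be the support of $\beta$ and $\Delta=\|\hat\Sigma-\Sigma_0\|_\infty$. Fix a constant $t\in(0,1)$ so small that
$$\theta:=1-2\sqrt{t/\kappa}-\sqrt{1+t/K}\,/\alpha>0,$$
and let $E=\{d\Delta\le t\}$. This event depends only on $X$.

*On $E$.* For every $v$ we have $\kappa\|v\|_2^2\le\|Xv\|_n^2+\Delta\|v\|_1^2$ and $\|v_S\|_1\le\sqrt d\,\|v\|_2$. Hence (3) holds with $a=\sqrt{d/\kappa}$ and $b=\sqrt{t/\kappa}$. Also $\max_l\|X_l\|_n^2\le K+t$. Applied conditionally on $X$, Lemma 2 gives
$$\theta\lambda\|\delta\|_1\le\Big(\lambda\sqrt{d/\kappa}+\frac{\sigma\rho}{2\sqrt n}\Big)^2,\qquad \mathbb E[e^{\rho^2/4}\mid X]\le4 .$$
Since $nr^2\ge\log2$, it follows that $\|\delta\|_11_E=\mathcal O_L(dr+1/(nr))=\mathcal O_L(dr)$.

*Off $E$.* Put $N=n/d^2$. By (5), $P(E^c)\le2p^2e^{-c_0t^2N}$. Now $\log p=(dr)^2N=o(N)$, so $N\to\infty$. Since $d\le p$, we also have $\log n\le\log N+2\log p=o(N)$. Thus $P(E^c)$ decays faster than every power of $n$, and in particular $1_{E^c}=\mathcal O_L(1/n)$.

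Comparing the Lasso objective at $\hat\beta$ and at $\beta$ gives
$$\|\delta\|_1\le\sigma^2\|Z\|_n^2/(2\lambda)+2\|\beta\|_1=\mathcal O_L(1/r+\sqrt d)=\mathcal O_L(\sqrt n).$$
So $\|\delta\|_11_{E^c}=\mathcal O_L(1/\sqrt n)=\mathcal O_L(dr)$. ∎

## D. Proofs for Sections 8.2 and 8.3

*Proof of Lemma 3.* We drop the index $j$ from $\hat\gamma_j$, $\hat\eta_j$ and $\hat\tau_j$. Put $\tau^2=1/\Theta^0_{jj}$, and let $-\gamma$ be the vector $\tau^2\Theta_j^0$ with its $j$-th entry removed. Then
$$\eta:=X_j-X_{-j}\gamma=\tau^2X\Theta^0_j\sim\mathcal N(0,\tau^2I_n).$$
This vector is uncorrelated with $X_{-j}$, hence independent of it. Moreover, $\kappa\le\tau^2\le K$, $\|\gamma\|_0\le d$ and $\|\gamma\|_2\le K/\kappa$. Theorem 1 therefore applies with $\sigma=\tau$, and gives
$$\|\hat\gamma-\gamma\|_1=\mathcal O_L(dr).$$

The optimality conditions (2) give $\|X_{-j}^T\hat\eta/n\|_\infty\le\lambda_j$ and $X_j^T\hat\eta/n=\hat\tau^2$. Since $X\hat\Theta_j=\hat\eta/\hat\tau^2$, this yields
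$$\|\hat\Sigma\hat\Theta_j-e_j\|_\infty\le\lambda_j/\hat\tau^2. \tag{6}$$
Substituting $X_j=\eta+X_{-j}\gamma$ in $\hat\tau^2=X_j^T\hat\eta/n$, we also obtain
$$\hat\tau^2-\tau^2=(\|\eta\|_n^2-\tau^2)-\eta^TX_{-j}(\hat\gamma-\gamma)/n+\gamma^TX_{-j}^T\hat\eta/n=\mathcal O_L(\sqrt d\,r). \tag{7}$$
Indeed, by (5) the first two terms are $\mathcal O_L(r)$ and $\mathcal O_L(dr^2)$. The third is at most $\lambda_j\|\gamma\|_1=\mathcal O(\sqrt d\,r)$ in absolute value.

It remains to bound $1/\hat\tau^2$. Let $M=\max_l\|X_l\|_n$, which is $\mathcal O_L(1)$ by (5). The definition of $\hat\tau^2$ gives
$$\|X_j\|_n\le\|\hat\eta\|_n+M\|\hat\gamma\|_1\le\hat\tau+M\hat\tau^2/\lambda_j .$$
One of the last two terms is at least $\|X_j\|_n/2$. Hence
$$\frac1{\hat\tau^2}\le\frac4{\|X_j\|_n^2}+\frac{2M}{\lambda_j\|X_j\|_n}=\mathcal O_L(1/r).$$
Here $1/\|X_j\|_n=\mathcal O_L(1)$, because $\Sigma^0_{jj}\ge\kappa$ and $\mathbb E(n/\chi_n^2)^k=\prod_{i=1}^kn/(n-2i)$ for integers $k<n/2$.

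Together with (7), this crude bound improves itself:
$$\frac{\tau^4}{\hat\tau^2}=2\tau^2-\hat\tau^2+\frac{(\hat\tau^2-\tau^2)^2}{\hat\tau^2}\le2K+\mathcal O_L(dr^2)\,\mathcal O_L(1/r)=\mathcal O_L(1).$$
So $1/\hat\tau^2=\mathcal O_L(1)$, and (6) proves the first claim. For the second, write
$$\hat\tau^2(\hat\Theta_j-\Theta_j^0)=(\hat\tau^2\hat\Theta_j-\tau^2\Theta_j^0)+(\tau^2-\hat\tau^2)\Theta_j^0 .$$
The $\ell_1$-norm of the right side is at most $\|\hat\gamma-\gamma\|_1+|\hat\tau^2-\tau^2|\sqrt d/\kappa=\mathcal O_L(dr)$. Divide by $\hat\tau^2$. ∎

*Proof of Theorem 2.* Put $u=h/\sqrt{m_n}$ and $\epsilon=Y-X\beta_0$. The likelihood ratio is $Q=\exp(\epsilon^TXu-\|Xu\|_2^2/2)$, so
$$\mathbb E_{\beta_0}[Q^2\mid X]=\exp\|Xu\|_2^2 . \tag{8}$$
Since $m_n\|Xu\|_2^2\sim\chi_n^2$, we get $\mathbb E_{\beta_0}Q^2=(1-2/m_n)^{-n/2}$. This verifies (1), and Lemma 1(i) applies. ∎

*Proof of Theorem 3.* Part (ii) is Theorem 2, because $h^T\Sigma_0h=1$ and $(h^T\xi)^2=\xi^T\Theta_0\xi$.

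For part (i), let $\beta\in\mathcal B(d)$ be the true parameter. By the definition of $\hat b_j$,
$$\hat b_j-\beta_j=(\Theta_j^0)^TX^T\epsilon/n+(\hat\Theta_j-\Theta_j^0)^TX^T\epsilon/n-(\hat\Sigma\hat\Theta_j-e_j)^T(\hat\beta-\beta). \tag{9}$$
In each of the last two terms, one factor has $\ell_1$-norm $\mathcal O_L(dr)$ and the other has supremum norm $\mathcal O_L(r)$. This follows from Lemma 3, Theorem 1 and (5). Summing against $\xi$ gives
$$\hat b_\xi-\xi^T\beta=\xi^T\Theta_0X^T\epsilon/n+\mathcal O_L(dr^2),$$
uniformly over $\mathcal B(d)$. The leading term has mean zero and variance $\xi^T\Theta_0\xi/n$, and $\xi^T\Theta_0\xi\le\|\xi\|_1^2/\kappa=\mathcal O(1)$. Apply Lemma 1(ii) with $\omega_n=d\log p/\sqrt n$. ∎

## E. Proofs for Section 8.4

*Proof of Theorem 4.* Condition (3) holds with $a=\sqrt{d/\phi}$ and $b=1/4$, since a vector outside the compatibility cone has $\|v_S\|_1<\|v\|_1/4$. For $\beta\in B(\beta_0,c/\sqrt n)$ we have $\|\beta_{S^c}\|_1\le c\sqrt{d/n}$. Lemma 2 thus gives $\|\hat\beta-\beta\|_1=\mathcal O_L(dr)$.

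Inequality (6) holds for any design. Its right side is $\lambda_j\hat\Theta_{jj}=\mathcal O(r)$. As in (9),
$$\hat b_j-\beta_j=\hat\Theta_j^TX^T\epsilon/n+\mathcal O_L(dr^2).$$
The leading term is centred with variance $\hat\Theta_j^T\hat\Sigma\hat\Theta_j/n$. By (6), $\hat\Theta_j^T\hat\Sigma\hat\Theta_j=\hat\Theta_{jj}+\mathcal O(\sqrt d\,r)$. So Lemma 1(ii) applies.

For the lower bound, note that $h^T\hat\Sigma h=\|\hat\eta_j\|_n^2/\hat\tau_j^2\le1$. Hence (8) gives (1). Apply Lemma 1(i), using $h_j^2=\hat\Theta_{jj}$. ∎

## F. Proofs for Section 9

*Proof of Theorem 5.* (i) Direct multiplication gives $\xi_1^TH\xi_2=\sqrt V$ and $\|\Theta_0^{-1/2}H\Theta_0^{-1/2}\|_F^2=2$. So the eigenvalues $\mu_l$ of $\Theta_0^{-1/2}H\Theta_0^{-1/2}/\sqrt{m_n}$ satisfy $\sum_l\mu_l^2=2/m_n$.

After a linear change of coordinates, one observation has law $\mathcal N(0,I)$ under $\Theta_0$. Its likelihood ratio is then $\prod_l(1+\mu_l)^{1/2}e^{-\mu_lz_l^2/2}$. Therefore
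$$\log\mathbb E_{\Theta_0}Q^2=\frac n2\sum_l\log\frac{(1+\mu_l)^2}{1+2\mu_l}\le\frac n2\sum_l\frac{\mu_l^2}{1+2\mu_l}=(1+o(1))\frac n{m_n}.$$
Apply Lemma 1(i).

(ii) Let $d=\min\{p,\max(d_i,d_j)\}$, and let $\Theta\in\mathcal G$ be the true parameter. Expanding the definition of $\hat T_{ij}$ gives
$$\hat T_{ij}-\Theta_{ij}=-(\Theta_i^T\hat\Sigma\Theta_j-\Theta_{ij})-(\hat\Theta_i-\Theta_i)^T(\hat\Sigma\Theta_j-e_j)-(\hat\Sigma\hat\Theta_i-e_i)^T(\hat\Theta_j-\Theta_j).$$
By (5), $\|\hat\Sigma\Theta_j-e_j\|_\infty=\mathcal O_L(r)$. With Lemma 3, the last two terms are thus $\mathcal O_L(dr^2)$, uniformly over $\mathcal G$. The first term is a centred average of products of Gaussian variables, with variance $(\Theta_{ii}\Theta_{jj}+\Theta_{ij}^2)/n$. Apply Lemma 1(ii). ∎

## G. Additional proofs for Section 8.5

This section is not used above. It shows that the constant in the bound on $\lambda$ cannot be lowered. Failure of the Lasso for small tuning parameters is studied by Bellec (2018). The comparison of the dual polytope with a Euclidean ball is classical, and is used for the Lasso by Lecué and Shang (2026).

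Take $\Sigma_0=I$, $K=d=1$, $\beta_0=0$ and $p=\lceil\exp(n^{1/4})\rceil$. Let $\lambda_j$ be as in (T), but let $\lambda=\alpha\sqrt2\,r$ with a constant $\alpha\in(0,1)$. Put $R=Y-X\hat\beta$, so that $\|R\|_n^2+2\lambda\|\hat\beta\|_1\le\|\epsilon\|_n^2$.

By (2) and Lemma 3, $\hat b_j=\hat\beta_j+X_j^TR/n+\mathcal O_L(n^{-3/4})$. Also $\mathbb E\|\hat\beta\|_2^2=\mathcal O(n)$ and $\mathbb E\|XX^T/p-I\|_F^2=n(n+1)/p$. Hence
$$\frac np\sum_j\mathbb E\hat b_j^2=\frac1n\mathbb E\big[R^T(XX^T/p)R\big]+o(1)=\mathbb E\|R\|_n^2+o(1).$$

Fix $\alpha'\in(\alpha,1)$. For a unit vector $v\in\mathbb R^n$, the coordinates of $X^Tv$ are independent standard normal variables. So
$$P\big(\|X^Tv\|_\infty\le\alpha'\sqrt{2\log p}\big)\le\exp\big(-p^{1-\alpha'^2+o(1)}\big).$$
Take a union bound over a $1/n$-net of the sphere with at most $(3n)^n$ points. With probability tending to one we also have $\max_l\|X_l\|_2\le n$, and then
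$$\|X^Tv\|_\infty\ge\big(\alpha'\sqrt{2\log p}-1\big)\|v\|_2\quad\text{for all }v .$$
Taking $v=R$ and using (2) gives $\|R\|_n\le\alpha/\alpha'+o(1)$ on this event. Since always $\|R\|_n\le\|\epsilon\|_n$, letting $\alpha'\uparrow1$ gives $\limsup\mathbb E\|R\|_n^2\le\alpha^2$. Thus some $j=j_n$ has $n\operatorname{var}(\hat b_j)\le\alpha^2+o(1)$, whereas $\Theta^0_{jj}=1$. ∎

## References

Ball, K. (1997). An elementary introduction to modern convex geometry. In *Flavors of Geometry*, MSRI Publ. 31, 1–58.

Bellec, P. C. (2018). The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.

Bellec, P. C., Lecué, G. and Tsybakov, A. B. (2017). Towards the study of least squares estimators with convex penalty. arXiv:1701.09120.

Bellec, P. C. and Tsybakov, A. B. (2016). Bounds on the prediction error of penalized least squares estimators with convex penalty. arXiv:1609.06675.

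Bühlmann, P. and van de Geer, S. (2011). *Statistics for High-Dimensional Data*. Springer.

Chapman, D. G. and Robbins, H. (1951). Minimum variance estimation without regularity assumptions. *Ann. Math. Statist.* 22, 581–586.

Derumigny, A. and Schmidt-Hieber, J. (2023). On lower bounds for the bias-variance trade-off. *Ann. Statist.* 51. arXiv:2006.00278.

Hammersley, J. M. (1950). On estimating restricted parameters. *J. Roy. Statist. Soc. B* 12, 192–240.

Janková, J. and van de Geer, S. (2017). Honest confidence regions and optimality in high-dimensional precision matrix estimation. *TEST* 26, 143–162.

Janková, J. and van de Geer, S. (2018). Semiparametric efficiency bounds for high-dimensional models. *Ann. Statist.* 46, 2336–2359. arXiv:1601.00815.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15, 2869–2909.

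Jung, A., Ben-Haim, Z., Hlawatsch, F. and Eldar, Y. C. (2010). Unbiased estimation of a sparse vector in white Gaussian noise. arXiv:1005.5697.

Lecué, G. and Shang, Z. (2026). Sharp convergence rate of the estimation error of LASSO via the Feature Space Decomposition method. arXiv:2610.30622.

Maurey, B. (1991). Some deviation inequalities. *Geom. Funct. Anal.* 1, 188–197.

van de Geer, S. (2019). On the asymptotic variance of the debiased Lasso. *Electron. J. Stat.* 13, 2970–3008.

van de Geer, S., Bühlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42, 1166–1202.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. Roy. Statist. Soc. B* 76, 217–242.
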